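\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{proposition-non}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\tr}[1]{{}^t\!#1}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

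\title{Pfaffian bundles, pentahedra and Gram matrices:\\
a short proof of Han's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Han proved that cubic surfaces with a pfaffian bundle correspond
birationally to cubic surfaces with an inscribed pentahedron. We deduce this
theorem from two facts of linear algebra. After a Gale transform, the
coefficients of the cubic form the Gram matrix of five vectors in a six
dimensional quadratic space, so the surface and the pentahedron determine the
bundle. Conversely, the pentahedron is read off from the kernel of a wedge
product map. No normal form and no machine computation is needed. We also check
that the resulting map agrees with both of Han's constructions.
\end{abstract}

\section{Introduction}

A smooth cubic surface has a five dimensional family of pfaffian
representations. Han \cite{Ha} discovered that a general one is encoded by a
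configuration of five planes. The purpose of this note is to give an elementary
proof of his result.

We work over $\CC$. Let $V_6$ and $W_4$ be vector spaces of dimensions $6$ and
$4$, and let $\pi_3$ be the projective space whose space of linear forms is
$W_4$. We fix an identification $\ext6V_6=\CC$.

\begin{definition}
The pfaffian of $M\in W_4\otimes\ext2V_6$ is the cubic form
$\Pf(M)=\frac16 M\wedge M\wedge M$. We write $(W_4\otimes\ext2V_6)^{sm}$ for
the open set where it defines a smooth surface $S\subset\pi_3$. For such an
$M$, the cokernel $F$ of the skew-symmetric map
$M:V_6^\vee\otimes\OO_{\pi_3}(-1)\to V_6\otimes\OO_{\pi_3}$ is a rank $2$ vector
bundle on $S$, called a \emph{pfaffian bundle}.
\end{definition}

As in \cite{Ha}, the background consists of two standard facts, for which we
refer to Beauville \cite[\S2, 6.4 and \S7]{Be}:
\begin{itemize}
\item[-] The pairs $(S,F)$, with $F$ taken up to isomorphism, are parametrized
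  by the geometric quotient
  $$\cM=(W_4\otimes\ext2V_6)^{sm}/GL(V_6).$$
  The moduli space of pfaffian bundles on $S$ is the fiber $\cM_S$ of the
  pfaffian map $\cM\to|\OO_{\pi_3}(3)|$.
\item[-] This fiber is nonempty for every smooth $S$. (Such a surface is even
  defined by a $3\times3$ determinant of linear forms.)
\end{itemize}

\begin{definition}
A (complete) \emph{pentahedron} is an unordered set $\Pi$ of five planes of
$\pi_3$, no four of which have a common point. These planes are its
\emph{faces}, and the ten points where three faces meet are its
\emph{vertices}. It is \emph{inscribed} in a surface if the surface contains
the vertices. Let $\cH\subset|\OO_{\pi_3}(3)|\times|\OO_{\pi_3}(5)|$ be the
variety of pairs $(S,\Pi)$ with $S$ a smooth cubic and $\Pi$ inscribed in $S$,
and let $\cH_S$ be its fiber over $S$.
\end{definition}

The map from $\cM$ to $\cH$ can be defined at once.

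\begin{definition}\label{defspecial}
For $M=\sum_a z_a\otimes m_a\in W_4\otimes\ext2V_6$, let $K_M$ be the kernel of
$$\mu_M:\Hom(W_4,V_6)\longrightarrow\ext3V_6,\qquad
\varphi\longmapsto\sum_a\varphi(z_a)\wedge m_a .$$
A plane $\{z=0\}$ of $\pi_3$ is \emph{special} for $M$ if $\varphi(z)=0$ for
some nonzero $\varphi\in K_M$.
\end{definition}

For $\gamma\in GL(V_6)$ we have $K_{\gamma M}=\gamma\circ K_M$, so the special
planes only depend on the class $[M]\in\cM$.

\begin{theorem}[{Han, \cite[Theorem 1.3]{Ha}}]\label{main}
A general $M$ has exactly five special planes, and they form a pentahedron
$\Pi$ inscribed in the surface $S=\{\Pf(M)=0\}$. The map
$$\Phi:\cM\dashrightarrow\cH,\qquad [M]\longmapsto(S,\Pi)$$
is birational. It is $PGL(W_4)$-equivariant and commutes with the projections
to $|\OO_{\pi_3}(3)|$. Consequently:
\begin{itemize}
\item[-] $\cM$ is rational, of dimension $24$;
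\item[-] $\cM_S$ and $\cH_S$ are birational when the cubic surface $S$ is
  general.
\end{itemize}
\end{theorem}

Han gives two constructions of this map. The first, $\Phi_1$, comes from the
restrictions of $F$ to plane sections, studied through Palatini threefolds. The
second, $\Phi_2$, comes from writing $M=\sum_{i=0}^4w_i\otimes u_i$ with $u_i$
of rank $2$. The uniqueness of this expression is established with Macaulay2.
He then proves birationality by means of an explicit $6\times6$ normal form,
defined on a cover of $\cH$ of degree $2\cdot5!$, and of explicit matrices
which identify the sheets of this cover in an example.

We keep Han's idea of writing $M$ as a sum of five terms, and also his argument
for the rationality of $\cH$, but we assume none of his results.
Section~\ref{seclines} replaces the normal form and the degree computation by
the following statement.

\begin{proposition-non}
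Five general bivectors $u_i\in\ext2V_6$ of rank $2$ are determined, up to
$SL(V_6)$, by the ten numbers $u_i\wedge u_j\wedge u_k$, and these numbers
satisfy no relation.
\end{proposition-non}

These numbers are the coefficients of $\Pf(M)$, which is why $(S,\Pi)$
determines $F$. Section~\ref{secwedge} shows that the planes $w_i=0$ are the
special ones. This replaces the machine computation and completes the proof.
Section~\ref{secappli}, which is not needed for the theorem, recovers the
equality $\Phi_1=\Phi_2$ by showing that both maps are equal to $\Phi$.

\medskip
Our tools have a history. The Gale transform is classical (cf.\ \cite{DO}), and
its version for linear subspaces is pointed out in \cite{EP}. We combine it
with Klein's model of lines in $\PP_3$ and with an easy case of Witt's theorem.
The map $\mu_M$ is a flattening in the spirit of \cite{LO}, and kernels of
flattenings are used in \cite{HOOS} to prove the uniqueness of other tensor
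decompositions. The space $K_M$ itself occurs in \cite[Remark 5.5]{Ha}, as a
tangent space to a Debarre--Voisin fourfold. Han describes it there from the
$u_i$, once their existence and uniqueness are known; we argue in the opposite
direction. Finally, \cite{Ta} and \cite[\S3]{AS} deal with a different problem,
the construction of one pfaffian representation from five points of the
surface.

\section{Invariants of five lines in $\PP_5$}\label{seclines}

\subsection{Pentahedra and pfaffians}

\begin{notation}
Let $\cW$ be the set of $w=(w_0,\dots,w_4)\in W_4^5$ which span $W_4$ and
satisfy $\sum w_i=0$. This is then their only linear relation, and
$\cW\simeq GL_4$ has dimension $16$. The planes $w_i=0$ form a pentahedron
$\Pi(w)$. Every ordered pentahedron comes from some $w\in\cW$, unique up to a
common scalar.

Let $\cG\simeq\CC^{10}$ be the space of symmetric matrices
$g=(g_{lm})_{0\le l,m\le4}$ with zero diagonal. For $w\in\cW$ and $g\in\cG$, put
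$$f_{w,g}=\sum_{l<m}g_{lm}\prod_{i\ne l,m}w_i .$$
\end{notation}

\begin{lemma}[{cf.\ \cite[4.4 and 4.5]{Ha}}]\label{cubics}
The map $g\mapsto f_{w,g}$ is an isomorphism from $\cG$ to the space of cubic
forms vanishing at the vertices of $\Pi(w)$. The variety $\cH$ is irreducible
and rational, of dimension $24$.
\end{lemma}

\begin{proof}
At each vertex exactly two of the forms, say $w_l$ and $w_m$, are nonzero. So
$f_{w,g}$ vanishes there, while $w_l^2w_m$ vanishes at every vertex except this
one. The vertices thus impose independent conditions, and the cubic forms
through them have dimension $20-10=10$. The map is injective, because $f_{w,g}$
vanishes on the line $w_l=w_m=0$ only if $g_{lm}=0$.

When $g_{lm}=1$ for all $l\neq m$, we get the smooth Clebsch cubic
$\frac13\sum w_i^3$. Hence $\cH$ is a dense open subset of the projectivisation
of a rank $10$ vector bundle over the variety of pentahedra. This base is
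birational to the fifth symmetric product of $\CC^3$, and so to $\CC^{15}$.
Indeed, five points $(x,y,z)$ with distinct first coordinates are defined by a
unique system $a(x)=0$, $y=b(x)$, $z=c(x)$, with $a$ monic of degree $5$ and
$b,c$ of degree at most $4$.
\end{proof}

\begin{notation}
Let $\cD\subset\ext2V_6$ be the set of nonzero decomposable bivectors. It is
irreducible of dimension $9$. For $u=(u_0,\dots,u_4)\in\cD^5$, let
$L_i=\{x\in V_6\mid x\wedge u_i=0\}$ be the $2$-dimensional subspace defined by
$u_i$. Define $g(u)\in\cG$ and, for $w\in\cW$, the tensor $M(w,u)$ by
$$g(u)_{lm}=u_i\wedge u_j\wedge u_k\quad\text{if }\{i,j,k,l,m\}=\{0,\dots,4\},
\qquad M(w,u)=\sum_{i=0}^4w_i\otimes u_i .$$
\end{notation}

Since bivectors commute and $u_i\wedge u_i=0$, we have
\begin{equation}\label{pf}
\Pf(M(w,u))=f_{w,g(u)} .
\end{equation}

\subsection{The Gale transform and Gram matrices}

\begin{proposition}\label{gram}
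If $g\in\cG$ is invertible, then the set $\{u\in\cD^5\mid g(u)=g\}$ is nonempty
and is a single orbit of $SL(V_6)$.
\end{proposition}

\begin{proof}
Identify $V_6$ with $\CC^6$ by a basis of volume $1$. We group the columns of a
matrix with ten columns into five consecutive pairs $(x_i,y_i)$, and attach to
it the five bivectors $x_i\wedge y_i$. When they are nonzero, they determine
the matrix up to the right action of $G=(SL_2)^5\subset SL_{10}$. Consider the
sets
\begin{itemize}
\item[-] $\cA$ of $6\times10$ matrices such that, for all $l<m$, the minor
  obtained by \emph{deleting} the pairs $l$ and $m$ is $g_{lm}$;
\item[-] $\cB$ of $4\times10$ matrices such that, for all $l<m$, the minor
  obtained by \emph{keeping} only the pairs $l$ and $m$ is $g_{lm}$.
\end{itemize}
All these matrices have maximal rank. Their bivectors are nonzero, since
otherwise $g$ would have a zero $4\times4$ block (for $\cA$) or a zero row (for
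$\cB$). So the set in the statement is $\cA/G$, and we must show that
$SL_6\backslash\cA/G$ is one point.

The wedge product of the rows identifies the $r\times10$ matrices of rank $r$,
modulo $SL_r$, with the nonzero decomposable vectors of $\ext r\CC^{10}$. The
coordinates of this vector are the maximal minors. Now consider the star
operator
$$\ext6\CC^{10}\longrightarrow\ext4\CC^{10},\qquad
e_I\longmapsto \operatorname{sgn}(I,I^c)\,e_{I^c}.$$
It is a bijection on decomposable vectors, sending a subspace to its
orthogonal. It turns the action of $h\in G$ into that of $\tr h^{-1}\in G$, and
the sign is $+1$ when $I$ is a union of pairs. Hence it induces a bijection
$$SL_6\backslash\cA/G\simeq SL_4\backslash\cB/G .$$

The wedge product is a nondegenerate symmetric bilinear form on the six
dimensional space $\ext2\CC^4$. Its isotropic vectors are the decomposable
ones, and $SL_4$ maps onto its special orthogonal group $SO_6$. As $g$ has zero
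diagonal, $\cB/G$ is therefore the set of all $(v_0,\dots,v_4)$ in $\ext2\CC^4$
with Gram matrix $g$.

Such vectors exist, because the nondegenerate form $g\oplus(1)$ is isometric to
$\ext2\CC^4$. Moreover, any such family spans a nondegenerate hyperplane, so
a unit vector $v_5$ orthogonal to it completes it to a basis with Gram matrix
$g\oplus(1)$. Two such bases differ by an isometry, which has determinant $1$
after changing the sign of $v_5$ if necessary. Thus $SL_4$ is transitive on
$\cB/G$.
\end{proof}

The matrix with all off-diagonal entries equal to $1$ is invertible. So the
proposition shows in particular that $u\mapsto g(u)$ is a dominant map
$\cD^5\to\cG$.

\section{Geometry in $\bigwedge^3V_6$}\label{secwedge}

\subsection{The five special planes}

\begin{definition}
We call $u\in\cD^5$ \emph{regular} if:
\begin{itemize}
\item[a)] $g(u)$ is invertible;
\item[b)] $V_6$ is the direct sum of any three of the $L_i$;
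\item[c)] $\ext3V_6$ is the direct sum of the five subspaces $u_i\wedge V_6$.
\end{itemize}
\end{definition}

\begin{lemma}\label{regular}
The regular elements form a dense open subset of $\cD^5$.
\end{lemma}

\begin{proof}
Condition b) means that $g(u)_{lm}\ne0$ for $l\ne m$. So a) and b) define a
nonempty open set, by Proposition~\ref{gram}. Each $u_i\wedge V_6$ has
dimension $4$ and $\ext3V_6$ has dimension $20$, so c) is the open condition
that these subspaces span $\ext3V_6$. It remains to satisfy c) in one example.

Take a basis $e_0,e_1,e_2,e'_0,e'_1,e'_2$ of $V_6$. Put $u_i=e_i\wedge e'_i$
for $i\le2$, put
$$u_3=(e_0-e_2)\wedge(e_1-e_2)=e_0\wedge e_1+e_1\wedge e_2+e_2\wedge e_0,$$
and define $u_4$ by the same formula with primes. The first three subspaces
give the twelve monomials containing a pair $e_i,e'_i$. Modulo these,
$u_3\wedge e'_k=e_i\wedge e_j\wedge e'_k$ for each cyclic permutation $(i,j,k)$
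of $(0,1,2)$, and $u_3\wedge e_2=e_0\wedge e_1\wedge e_2$. These are the four
remaining monomials with at most one prime. Symmetrically, $u_4$ gives the four
with at least two primes.
\end{proof}

\begin{proposition}\label{special}
Let $M=M(w,u)$ with $(w,u)\in\cW\times\cD^5$. The faces of $\Pi(w)$ are special
for $M$. If $u$ is regular, no other plane is special.
\end{proposition}

\begin{proof}
Setting $x_i=\varphi(w_i)$ identifies $\Hom(W_4,V_6)$ with the space of
$(x_i)\in V_6^5$ with sum zero, and then $\mu_M(\varphi)=\sum x_i\wedge u_i$.
Therefore
\begin{equation}\label{kernel}
K_M\supset R(u):=\Big\{(x_i)\in L_0\times\dots\times L_4\ \Big|\ \sum x_i=0\Big\},
\end{equation}
and by c) equality holds if $u$ is regular. Any four of the $L_i$ satisfy a
nontrivial relation, because $8>6$. So every face is special.

Now let $u$ be regular, and let $\varphi=(x_i)\in K_M$ be nonzero and not
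injective. Its image lies in a $3$-dimensional subspace $E$ of $V_6$. Let
$\tau$ generate $\ext3E$. If $x_i\neq0$, then $E\cap L_i\ne0$, so
$\tau\wedge u_i=0$. This cannot hold for all $i$, since c) would then give
$\tau\wedge\ext3V_6=0$. So one of the $x_i$ vanishes, say $x_4$.

We are left with $x_0+x_1+x_2+x_3=0$. By b), if one of these four terms were
zero they would all be. So they are nonzero, and $x_0,x_1,x_2$ are independent
by b) again. Thus $\varphi$ has rank $3$, and its kernel is $\CC w_4$.
\end{proof}

The next statement plays the role of \cite[Proposition 4.1]{Ha}.

\begin{corollary}\label{unique}
If $M(w,u)=M(w',u')$ and $u$ is regular, then the tensors $w'_i\otimes u'_i$
are the $w_i\otimes u_i$ in some order. The map
$\cW\times\cD^5\to W_4\otimes\ext2V_6$, $(w,u)\mapsto M(w,u)$, is dominant.
\end{corollary}

\begin{proof}
Proposition~\ref{special} gives $\Pi(w')=\Pi(w)$. After reordering, and
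replacing $(w',u')$ by some $(tw',t^{-1}u')$, we may assume that $w'=w$. Then
$u'_i-u_i$ is a bivector $\delta$ independent of $i$. By (\ref{kernel}) we have
$R(u')\subset R(u)$, and this is an equality since
$\dim R(u')\ge10-6=\dim R(u)$. By b), $R(u)$ projects onto each $L_i$, so
$L'_i=L_i$. Hence $\delta\in\ext2L_0\cap\ext2L_1=0$.

On the open set where $u$ is regular, the fibers of our map therefore have
dimension $1$. Its image has dimension $16+45-1=60$, which is the dimension of
$W_4\otimes\ext2V_6$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\cU\subset\cW\times\cD^5$ be the open set where $u$ is regular and the
surface $S=\{f_{w,g(u)}=0\}$ is smooth. It is dense, by Lemmas~\ref{cubics}
and~\ref{regular} and the dominance of $u\mapsto g(u)$. By (\ref{pf}) we have
two morphisms over $|\OO_{\pi_3}(3)|$:
$$\cM\xleftarrow{\ p\ }\cU\xrightarrow{\ q\ }\cH,\qquad
p(w,u)=[M(w,u)],\quad q(w,u)=(S,\Pi(w)).$$
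The map $p$ is dominant by Corollary~\ref{unique}, and $q$ is dominant by
Lemma~\ref{cubics} and Proposition~\ref{gram}. We claim that they have the same
fibers.

By Proposition~\ref{special}, $q(w,u)$ consists of the pfaffian surface and the
special planes of $p(w,u)$. So $q$ is constant on the fibers of $p$. This also
proves the first sentence of the theorem.

Conversely, suppose that $q(w,u)=q(w',u')$. Reordering and rescaling as above,
which does not change $M(w',u')$, we may assume that $w'=w$. By
Lemma~\ref{cubics}, $g(u')=t^6g(u)=g(t^2u)$ for some $t\in\CC^*$.
Proposition~\ref{gram} gives $\gamma\in SL(V_6)$ sending $t^2u$ to $u'$. Then
$t\gamma\in GL(V_6)$ sends $u$ to $u'$, so $p(w,u)=p(w',u')$. This proves the
claim.

The image of $(p,q)$ in $\cM\times\cH$ is irreducible and constructible, so it
contains a dense open subset $\Gamma$ of its closure. Both projections of
$\Gamma$ are dominant and, by the claim, injective. In characteristic zero they
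are therefore birational. So $\Phi$ is a birational map, with $\Phi\circ p=q$.
It commutes with the projections to $|\OO_{\pi_3}(3)|$, and it is equivariant
because Definition~\ref{defspecial} involves no choice. By Lemma~\ref{cubics},
$\cM$ is rational of dimension $24$.

Finally, $\Phi$ restricts to an isomorphism between dense open subsets of $\cM$
and $\cH$, over the $19$-dimensional space $|\OO_{\pi_3}(3)|$, which they
dominate. Their complements have dimension at most $23$, so for general $S$
they meet $\cM_S$ and $\cH_S$ in dimension at most $4$. Every component of
these fibers has dimension at least $5$. Hence $\Phi$ induces an isomorphism
between dense open subsets of $\cM_S$ and $\cH_S$. \qed

\section{Application to Han's two constructions}\label{secappli}

\subsection{Five-secant spaces}

\begin{remark}
We have $\Phi=\Phi_2$. Indeed, view a general $M$ as an embedding of $\pi_3$ in
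$\PP(\ext2V_6)$. The pentahedron of \cite[Corollary 4.3]{Ha} is obtained from
five independent decomposable bivectors $u_i$ whose span contains $\pi_3$: its
faces are the planes $\pi_3\cap\langle u_j\mid j\ne i\rangle$. If we write
$M=\sum w_i\otimes u_i$, these are the planes $w_i=0$. After rescaling the
$u_i$ so that $\sum w_i=0$, Proposition~\ref{special} shows that they are
special.
\end{remark}

\subsection{Plane sections}

The five planes of $\Phi_1$ are those on which the pfaffian bundle has the
splitting described below (\cite[Lemma 2.1 c) and \S3.2]{Ha}). So the next
proposition gives $\Phi=\Phi_1$. We use the following classical fact
\cite[Proposition 4.2]{Be}. If $C$ is a smooth plane cubic, the cokernels of
the symmetric maps $N:\OO_{\PP_2}(-1)^3\to\OO_{\PP_2}^3$ whose determinant
defines $C$ are exactly the sheaves $\theta(1)$, where $\theta$ is a line
bundle of order $2$ on $C$.

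\begin{proposition}
Let $(w,u)\in\cU$, and let $(S,F)$ be defined by $M=M(w,u)$. Let $H$ be a plane
such that $C=S\cap H$ is smooth. Then $H$ is a face of $\Pi(w)$ if and only if
$F_{|C}\simeq\theta(1)\oplus\theta(1)$ for a line bundle $\theta$ of order $2$.
For general $(w,u)$, all five faces cut $S$ along smooth curves.
\end{proposition}

\begin{proof}
We show that both conditions are equivalent to the following one: there is a
basis $e_0,e_1,e_2,e'_0,e'_1,e'_2$ of $V_6$ such that
\begin{equation}\label{sym}
M_{|H}=\sum_{i,j}n_{ij}\otimes e_i\wedge e'_j
=\begin{pmatrix}0&N\\-N&0\end{pmatrix},\qquad N=(n_{ij})\text{ symmetric.}
\end{equation}

Suppose that $H$ is the face $w_4=0$. Write $u_3=e\wedge e'$, and decompose
$e=\sum e_i$ and $e'=\sum e'_i$ in $L_0\oplus L_1\oplus L_2$. By b), each
$(e_i,e'_i)$ is a basis of $L_i$, so $u_i=c_i\,e_i\wedge e'_i$. This gives
(\ref{sym}) with $n_{ij}=w_3+\delta_{ij}c_iw_i$, as in
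\cite[Definition 4.6]{Ha}.

Conversely, assume (\ref{sym}) for $H=\{z=0\}$. Let $E$ and $E'$ be the spans
of the $e_i$ and of the $e'_i$. The map $\mu_M$ sends the $9$-dimensional space
$\Hom(W_4/\CC z,E)$ into $\ext2E\otimes E'$. As $N$ is symmetric, the image is
killed by the surjection $\ext2E\otimes E'\to\ext3E$ given by
$e'_j\mapsto e_j$, so it has dimension at most $8$. Thus $H$ is special, hence
a face.

Next, (\ref{sym}) gives $F_{|C}\simeq(\coker N)^{\oplus2}$, which is the
required splitting. Conversely, assume the splitting, write
$\theta(1)=\coker N$ with $N$ symmetric, and put $D=\operatorname{diag}(N,N)$.
Morphisms between sheaves lift uniquely to their linear resolutions. So
$M_{|H}=PDP'$ with $P,P'\in GL_6$, and after a change of basis of $V_6$ we have
$M_{|H}=DQ$ with $Q\in GL_6$. Skew-symmetry reads $DQ=-\tr QD$, so the pair
$(Q,-\tr Q)$ lifts an endomorphism of $\theta(1)^{\oplus2}$, that is, a
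constant $2\times2$ matrix $a$. By uniqueness of the lift,
$Q=-\tr Q=a\otimes I_3$. Hence $a$ is skew-symmetric, and (\ref{sym}) holds
after rescaling $N$.

Finally, as $g$ varies, the forms $f_{w,g}$ cut on the face $w_4=0$ the linear
system spanned by the four products of three of $w_0,\dots,w_3$. Its base
points are the six vertices in this face, and at each of them one of the four
products is smooth. So its general member is smooth by Bertini's theorem, and
we conclude by the dominance of $u\mapsto g(u)$.
\end{proof}

\end{document}
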